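\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\title{Row Sampling for Quantile Regression by Splitting and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang, Yang and Zhang proved that the quantile loss of an $n\times d$ matrix can be preserved by a number of rows nearly linear in $d$, and that these rows can be found in nearly input-sparsity time. We give a short proof of their theorem with the same bounds. It uses no Lewis weights, symmetrization, contraction principle or moment estimates. The algorithm alternates between splitting the rows of largest leverage score and discarding a random half of all rows. The first step is analyzed by comparing two sums of squares, and the second by Hoeffding's inequality and the Sauer--Shelah--Pajor lemma. The only algorithmic result we import is the fast approximation of ordinary $\ell_2$ leverage scores.
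\end{abstract}

\section{Introduction}

A regression problem with $n$ observations and $d\ll n$ unknowns can often be solved from a small, reweighted subset of the observations. If the response vector is treated as one more column of the data matrix $A\in\RR^{n\times d}$, it is enough to find a short matrix $\wt A$ such that $\wt Ax$ and $Ax$ have almost the same loss for every $x$. This task is known as row sampling.

For the $\ell_2$ norm, the right sampling probabilities are the leverage scores, which can be approximated in $\wt O(\nnz(A)+d^\omega)$ time~\cite{CW13,NN13,CLMMPS15}.\footnote{Here $\wt O(f)$ means $O(f\polylog f)$, $\nnz$ counts non-zero entries, and $\omega$ is the exponent of matrix multiplication.} For the $\ell_1$ norm, Talagrand~\cite{Tal90}, improving on Bourgain, Lindenstrauss and Milman~\cite{BLM89}, showed that $O(d\log d/\eps^2)$ rows give relative error $\eps$. Both proofs start from the change of density of Lewis~\cite{Lew78}. Cohen and Peng~\cite{CP15} showed how to compute the corresponding \emph{Lewis weights} quickly, and gave an elementary analysis of sampling by them. Reis and Rothvoss~\cite{RR26} recently reached $O(d/\eps^2)$ rows by convex geometry, without a polynomial-time algorithm.

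Quantile regression charges positive and negative residuals at different rates. Up to a scaling and a change of sign, its loss is $\rho_\tau(y)=\sum_i\rho_\tau(y_i)$, where $\tau\in(0,1]$ and
\[
\rho_\tau(t)=\begin{cases} t & t\ge 0,\\ -\tau t & t<0.\end{cases}
\]
Yang, Meng and Mahoney~\cite{YMM13} gave a row sampling algorithm for this loss whose sample size is cubic in $d$. Li, Wang, Yang and Zhang~\cite{LWYZ20} made it nearly linear. Their proof needs the existence and computation of Lewis weights, the $\ell_1$ sampling theorem of~\cite{CP15}, symmetrization, a comparison theorem for Rademacher processes~\cite{LT89}, an auxiliary matrix with $O(d^2)$ rows, and a moment bound taken from inside a proof in~\cite{CP15}. Mai, Musco and Rao~\cite{MMR21} treat the related ReLU loss, again through Lewis weights and symmetrization. We show that a much shorter argument suffices.

\paragraph{Our Contributions.}
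We give a new proof of the main theorem of~\cite{LWYZ20}, in the following form.

\begin{theorem}\label{thm:main}
Given $A\in\RR^{n\times d}$, $\tau\in(0,1]$ and $\eps,\delta\in(0,1)$, a randomized algorithm computes a matrix $\wt A$ consisting of
\[
O\Big(\frac{d}{\eps^2\tau^2}\log\frac{2d}{\eps\tau\delta}\Big)
\]
positively rescaled rows of $A$ such that, with probability at least $1-\delta$,
\[
(1-\eps)\rho_\tau(Ax)\le\rho_\tau(\wt Ax)\le(1+\eps)\rho_\tau(Ax)\qquad\text{for all }x\in\RR^d.
\]
Its running time is $\wt O(\nnz(A)+d^\omega)\cdot\log(2/\delta)$.
\end{theorem}

Taking $\delta=1/\poly(d)$ gives $\wt O(d/(\eps^2\tau^2))$ rows in $\wt O(\nnz(A)+d^\omega)$ time, which is Theorem~1.1 of~\cite{LWYZ20}. The case $\tau=1$ is $\ell_1$ row sampling, and we prove it along with the rest.

The proof rests on two observations. First, replacing a row $v$ by two copies of $v/2$ does not change the loss, and doing this to a few well-chosen rows halves our bound on the largest leverage score (Lemma~\ref{lem:split}). This takes the place of Lewis weights. Second, when all leverage scores are small, almost every sign vector is nearly orthogonal to the column space. Almost every set of rows is then shattered by such sign vectors, and a shattered set cannot carry much more than half of the $\ell_1$ norm (Lemma~\ref{lem:halve}). This takes the place of the empirical process argument.

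\paragraph{Relation to Earlier Proofs.}
The plan of splitting rows and then halving at random is classical~\cite{Tal90}, and appears as an algorithm in~\cite{MMWY22}. In those works Lewis weights dictate the splitting. The relatives of Lemma~\ref{lem:split} that we know are the fixed-point iteration of~\cite{CP15} and the ``whack-a-mole'' procedure of~\cite{CLMMPS15}, which shrinks heavy rows and so does not preserve the loss. Lemma~\ref{lem:split} needs neither a fixed point nor a limit.

Bounding $\langle s,Ax\rangle$ by projecting the sign vector $s$ is an idea from the elementary proof in~\cite{CP15}. The inequality that we get from shattering is a tail form of the comparison theorem of~\cite{LT89}, and the use of shattering for $\ell_1$ estimates goes back to Elton~\cite{Elt83} and Pajor~\cite{Paj85}. What is new, to our knowledge, is the splitting schedule and the use of shattering to analyze row sampling.

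Our algorithm is different from that of~\cite{LWYZ20}. We do not reprove their analysis of a single round of independent sampling by Lewis weights, which Theorem~\ref{thm:main} does not require. We also estimate leverage scores $O(\log^2 n)$ times, against $O(\log\log n)$ times in~\cite{CP15}. The $\wt O$ notation absorbs this difference.

\paragraph{Organization.}
Section~\ref{sec:pre} collects the standard facts we use. Section~\ref{sec:sampling} gives the algorithm and proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} mentions two questions. The appendix contains the classical proof of the shattering lemma and the count of operations.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notations.}
We write $[m]=\{1,\dots,m\}$, and $B_i$ for row $i$ of a matrix $B$. Matrices are given as lists of their non-zero entries, and time counts operations on real numbers. We allow $\tau=0$ in the definition of $\rho_\tau$. For $\tau\in[0,1]$,
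\begin{equation}\label{eq:convex}
\rho_\tau(t)=\frac{1+\tau}{2}\,|t|+\frac{1-\tau}{2}\,t
\end{equation}
is a convex combination of $|t|$ and $t$, and $\rho_1(y)=\|y\|_1$. To \emph{split} a row $v$ of $B$ is to replace it by two rows equal to $v/2$. Splitting does not change $\rho_\tau(Bx)$ for any $\tau$ or $x$.

\paragraph{Leverage Scores.}
Let $P$ be the orthogonal projection onto the column space of $B\in\RR^{m\times d}$. The \emph{leverage score} of row $i$ is $\ell_i(B)=P_{ii}=\|Pe_i\|_2^2$. The scores lie in $[0,1]$, and their sum is the rank of $B$, which is at most $d$. Since $\langle B_i,x\rangle=\langle Pe_i,Bx\rangle$, the Cauchy--Schwarz inequality and its equality case $Bx=Pe_i$ show that
\begin{equation}\label{eq:lev}
\ell_i(B)\text{ is the least }\lambda\ge0\text{ such that }\langle B_i,x\rangle^2\le\lambda\|Bx\|_2^2\text{ for all }x.
\end{equation}
We call numbers $u_1,\dots,u_m$ \emph{valid estimates} for $B$ if $\ell_i(B)\le u_i\le2\ell_i(B)$ for all $i$. The following standard result is needed only for the running time.

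\begin{theorem}[\cite{NN13}; see also \cite{CW13,CLMMPS15}]\label{thm:lev}
For a matrix $M$ with $d$ columns and no zero rows, one can compute in $\wt O(\nnz(M)+d^\omega)$ time numbers that are valid estimates for $M$ with probability at least $2/3$.
\end{theorem}

Coordinatewise medians of $O(\log(2/p))$ independent runs lower the failure probability to $p$.

\paragraph{Sign Vectors.}
Hoeffding's inequality~\cite{Hoe63} states that if $\|v\|_2^2\le\theta$ and $s\in\{\pm1\}^m$ is uniformly random, then $\Pr[|\langle v,s\rangle|>\eta]\le2e^{-\eta^2/(2\theta)}$ for all $\eta>0$.

A family $\cG\subseteq\{\pm1\}^m$ \emph{shatters} a set $S\subseteq[m]$ if every sign pattern on $S$ is the restriction of some member of $\cG$. We use Pajor's form of the Sauer--Shelah lemma, whose short proof is recalled in Appendix~\ref{app:pajor}.

\begin{lemma}[\cite{Paj85}]\label{lem:pajor}
Every family $\cG\subseteq\{\pm1\}^m$ shatters at least $|\cG|$ subsets of $[m]$.
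\end{lemma}

\section{Row Sampling Based on Leverage Scores}\label{sec:sampling}

We first prove a bound with additive error, which holds for all $\tau$ at once. The procedure is Algorithm~\ref{alg:main}. We call one pass through its while loop a \emph{round}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE $B\gets A$.
\WHILE{$B$ has more than $N$ rows}
\STATE Let $m$ be the number of rows of $B$ at this point.
\FOR{$k=8d,16d,32d,\dots$, as long as $k\le m/4$}
\STATE Estimate the leverage scores of $B$, and split the $k$ rows with the largest estimates.
\ENDFOR
\STATE Divide the rows of $B$ into two classes by independent fair coin flips.
\STATE Replace $B$ by twice the smaller class, breaking a tie arbitrarily.
\ENDWHILE
\STATE Return $\wt A=B$.
\end{algorithmic}
\caption{Splitting and halving. Each estimation is run with failure probability $\delta/(2n^2)$.}
\label{alg:main}
\end{algorithm}

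\begin{theorem}\label{thm:additive}
Let $\gamma,\delta\in(0,1)$ and $N=\lceil Cd\gamma^{-2}\ln(2d/(\gamma\delta))\rceil$, where $C$ is a sufficiently large absolute constant. With probability at least $1-\delta$, the output of Algorithm~\ref{alg:main} satisfies
\[
|\rho_\tau(\wt Ax)-\rho_\tau(Ax)|\le\gamma\|Ax\|_1\qquad\text{for all }x\in\RR^d\text{ and }\tau\in[0,1].
\]
\end{theorem}

The first lemma describes one step of the for loop.

\begin{lemma}[Splitting]\label{lem:split}
Suppose that $B$ has at least $k$ rows and that all its leverage scores are at most $8d/k$. Form $B'$ by splitting the $k$ rows with the largest valid estimates. Then all leverage scores of $B'$ are at most $4d/k$.
\end{lemma}

\begin{proof}
A row that was not split has $\ell_i(B)\le u_i\le\frac1k\sum_ju_j\le2d/k$. For a row that was split, each copy $B_i/2$ has a quarter of the squared inner product of $B_i$ with any $x$. In both cases, \eqref{eq:lev} shows that the resulting row $v$ of $B'$ satisfies $\langle v,x\rangle^2\le(2d/k)\|Bx\|_2^2$ for all $x$. Splitting a row halves its contribution to the sum of squares, so $\|Bx\|_2^2\le2\|B'x\|_2^2$. Now apply \eqref{eq:lev} to $B'$.
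\end{proof}

The second lemma describes the coin flips.

\begin{lemma}[Halving]\label{lem:halve}
Suppose that all leverage scores of $B\in\RR^{m\times d}$ are at most $\theta$, and let $\eta>0$. With probability at least $1-6me^{-\eta^2/(2\theta)}$, a uniformly random $\sigma\in\{\pm1\}^m$ satisfies
\[
\Big|\sum_{i=1}^m\sigma_i\rho_\tau(y_i)\Big|\le\eta\|y\|_1\qquad\text{for all }y=Bx\text{ and }\tau\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the column space of $B$, and let $\cG=\{s\in\{\pm1\}^m:\|Ps\|_\infty\le\eta\}$. For $s\in\cG$ and $y=Bx$,
\begin{equation}\label{eq:good}
|\langle s,y\rangle|=|\langle Ps,y\rangle|\le\eta\|y\|_1 .
\end{equation}
We have $(Ps)_i=\langle Pe_i,s\rangle$ and $\|Pe_i\|_2^2\le\theta$. Hoeffding's inequality and a union bound over $i$ therefore give $|\cG|\ge(1-q)2^m$, where $q=2me^{-\eta^2/(2\theta)}$.

The set $S=\{i:\sigma_i=1\}$ and its complement are both uniformly random subsets of $[m]$. By Lemma~\ref{lem:pajor}, with probability at least $1-3q$, the family $\cG$ contains $\sigma$ and shatters both $S$ and $[m]\setminus S$. Assume that this happens, and take any $y=Bx$. As $S$ is shattered, some $s\in\cG$ has $s_iy_i=|y_i|$ for all $i\in S$. Outside $S$ we still have $s_iy_i\ge-|y_i|$. Hence
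\[
\sum_i\sigma_i|y_i|\le\langle s,y\rangle\le\eta\|y\|_1 .
\]
The same argument for $[m]\setminus S$ bounds $-\sum_i\sigma_i|y_i|$. Finally, $|\sum_i\sigma_iy_i|\le\eta\|y\|_1$ by \eqref{eq:good} with $s=\sigma$. The lemma follows from \eqref{eq:convex}.
\end{proof}

It remains to add up the rounds.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put $\eta(m)=\sqrt{128(d/m)\ln(m/\delta)}$. Since $\ln(N/\delta)=O(\log C)\cdot\ln(2d/(\gamma\delta))$, a large enough $C$ ensures that $N\ge72d$ and $\eta(N)\le\gamma/30$.

\emph{One round.} Suppose that a round starts with $m>N$ rows. The last value $k$ in the for loop satisfies $m/8<k\le m/4$. The loop adds $8d+16d+\dots+k<m/2$ rows, so the round ends with at most $3m/4$ rows, whatever the random choices are.

Suppose also that the estimates in this round are valid. Before the first step of the loop, all leverage scores are at most $1=8d/(8d)$. By Lemma~\ref{lem:split} and induction, they are at most $4d/k<32d/m$ after the last step. Apply Lemma~\ref{lem:halve} with $\theta=32d/m$ and $\eta=\eta(m)$ to this matrix, which has at most $3m/2$ rows. The failure probability is at most $9m(\delta/m)^2\le9\delta/m$. Keeping either class and doubling it changes the loss by $\pm\sum_i\sigma_i\rho_\tau(y_i)$, and splitting does not change the loss. So, unless the coin flips fail, the matrices $B$ and $B^+$ at the start and end of the round satisfy
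\begin{equation}\label{eq:round}
|\rho_\tau(B^+x)-\rho_\tau(Bx)|\le\eta(m)\|Bx\|_1\qquad\text{for all }x\text{ and }\tau\in[0,1].
\end{equation}

\emph{All rounds.} Let $m_0,m_1,\dots$ be the starting sizes of the rounds, listed from last to first. In every execution $m_j\ge(4/3)^jN$, and so $\sum_j9\delta/m_j\le36\delta/N\le\delta/2$. Thus the expected number of rounds with valid estimates and failed coin flips is at most $\delta/2$. There are at most $n^2$ estimations, so all are valid except with probability $\delta/2$. Hence \eqref{eq:round} holds in every round with probability at least $1-\delta$.

The function $\ln(m/\delta)/\sqrt m$ is decreasing for $m\ge e^2$, so $\eta(m)\le\eta(N)(N/m)^{1/4}$ for $m\ge N$. It follows that
\[
\sum_j\eta(m_j)\le\eta(N)\sum_{j\ge0}(3/4)^{j/4}\le15\,\eta(N)\le\gamma/2 .
\]
By \eqref{eq:round} with $\tau=1$, we have $\|Bx\|_1\le e^{\gamma/2}\|Ax\|_1\le2\|Ax\|_1$ throughout the algorithm. Summing \eqref{eq:round} over the rounds now proves the theorem.
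\end{proof}

For the running time, the only point to check is that copies of dense rows need not be written out. This is done in Appendix~\ref{app:time}.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in $\wt O(\nnz(A)+d^\omega)\cdot\log(2/\delta)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:additive} with $\gamma=\eps\tau$. The output consists of at most $N$ positively rescaled rows of $A$, and the error is at most $\eps\tau\|Ax\|_1\le\eps\rho_\tau(Ax)$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

\begin{remark}
For their application to balanced directed graphs, Li et al.~\cite{LWYZ20} consider non-zero losses $\phi(t)=a|t|+bt$ with $0\le b\le a$ that satisfy $\|Ax\|_1\le\beta\phi(Ax)$ for all $x$. Theorem~\ref{thm:additive} covers these as well. Indeed, $\phi=(a+b)\rho_\tau$ with $\tau=(a-b)/(a+b)\in[0,1]$, so $\gamma=\eps/(2a\beta)$ gives relative error $\eps$ with $\wt O(d(a\beta/\eps)^2)$ rows when $\delta=1/\poly(d)$.
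\end{remark}

\section{Conclusion}\label{sec:conclusion}

Nearly linear row sampling for the quantile loss, and for the $\ell_1$ norm in particular, follows from ordinary leverage scores, Hoeffding's inequality and a counting lemma. Two questions remain. For logistic regression, Munteanu and Omlor~\cite{MO24} obtain a sample size that is linear, rather than quadratic, in the parameter playing the role of $1/\tau$. Can an argument as short as ours do the same for $\rho_\tau$? Also, is there a substitute for shattering that handles $\ell_p$ norms with $1<p<2$?

\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:pajor}}\label{app:pajor}

\begin{proof}
We use induction on $m$. The case $m=0$ holds because a non-empty family shatters the empty set. For $m\ge1$, divide $\cG$ into $\cG_+$ and $\cG_-$ according to the last coordinate, and let $\cS_\pm$ be the collection of subsets of $[m-1]$ shattered by $\cG_\pm$. By induction, $|\cS_\pm|\ge|\cG_\pm|$. The family $\cG$ shatters every $S\in\cS_+\cup\cS_-$, and it also shatters $S\cup\{m\}$ for every $S\in\cS_+\cap\cS_-$. Together these are $|\cS_+|+|\cS_-|\ge|\cG|$ distinct sets.
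\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}\label{app:time}

\begin{proof}
Delete the zero rows of $A$, so that $n\le\nnz(A)$. At all times $B$ has at most $3n/2$ rows, each of the form $cA_i$ with $c>0$. We store such a row as the pair $(i,c)$. Selecting, splitting and halving then take $O(n\log n)$ time per step.

To estimate the leverage scores of $B$, let $D$ be the non-negative diagonal matrix in which $D_{ii}^2$ is the sum of $c^2$ over the stored pairs $(i,c)$. Then $\|Bx\|_2=\|DAx\|_2$ for all $x$. By \eqref{eq:lev}, the row $cA_i$ of $B$ has leverage score $(c/D_{ii})^2\ell_i(DA)$. So it suffices to apply Theorem~\ref{thm:lev} to the non-zero rows of $DA$, which have at most $\nnz(A)$ non-zero entries in total. There are $O(\log n)$ rounds with $O(\log n)$ estimations each, and an estimation takes $O(\log(2n/\delta))$ runs of that algorithm.

Before writing the output, merge all pairs with the same index $i$ by adding their multipliers. This does not change $\rho_\tau(\wt Ax)$, and it leaves at most $\nnz(A)$ entries to write.
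\end{proof}

\end{document}
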